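\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Periodicity in the QKP hierarchy]{Rigidity of the quaternionic KP hierarchy and
periodicity of conformal tori in the 4-sphere.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
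\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
McIntosh showed that a quaternionic holomorphic curve built from spectral data is doubly
periodic precisely when a linear flow on a generalised Jacobian is, provided the flow on the
Jacobian itself is already known to be periodic. We remove this proviso for every irreducible
spectral curve, and for every Baker function without singularities, and we show by an example
that it cannot be removed in general. The proof rests on a rigidity theorem: a non-singular
quaternionic KP Baker function, whether or not of finite type, is determined by its Dirac
potential. It follows that the tori in the 4-sphere which have such a Baker function are
exactly those with trivial normal bundle and finite spectral genus.
\end{abstract}

\maketitle

\section{Introduction.}

A conformally immersed torus in $S^4\simeq\HP^1$ with trivial normal bundle determines a Dirac
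operator $\caD=\partial/\partial\bar z+U$. The Floquet multipliers of $\caD$ form a curve whose
normalisation usually has infinite genus (see \cite{Tai,BohLPP,BohPP}). McIntosh \cite{McI}
approached these tori from the opposite direction, through a quaternionic version $Gr(\H)$ of the
Segal-Wilson Grassmannian \cite{SegW}. A point $W\in Gr(\H)$ has a Baker function $\psi_W$, and
this provides a solution $L_W$ of the quaternionic KP (QKP) hierarchy, a Dirac potential $U_W$,
and quaternionic holomorphic curves $f:\C\to\HP^n$.

When $W$ comes from an algebraic curve $X$ and $f$ from a divisor $\fq$ on it, there are linear
flows $\ell:\C\to\Jac(X)$ and $\ell^\fq:\C\to\Jac(X_\fq)$, where $X_\fq$ is $X$ with the points of
$\fq$ identified. The periodicity theorem \cite[Theorem 4.9]{McI} says that $\ell^\fq$ is periodic
for a lattice $\Lambda$ if and only if \emph{both} $f$ and $\ell$ are. Two problems were left open
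there. The first is to remove the hypothesis on $\ell$ \cite[Remark 4.10]{McI}, which is also
needed to identify $\psi_W$ with a family of Floquet solutions. The second is to relate the
Grassmannian to tori which are not known to be of finite type. The difficulty is the same in both.
The curve $f$ only sees $U_W$, and the Dirac equation determines each of the infinitely many
coefficients of $\psi_W$ only up to an arbitrary holomorphic function.

This article settles the first problem, and settles the second for those $W$ whose Baker function
is defined for every $z\in\C$. We call such points \emph{regular}. We show that:
\begin{enumerate}
\item a regular $W$ is determined by $U_W$, up to a change of local parameter and of
trivialisation (Theorem \ref{thm:rigid}). No periodicity or finite type condition is involved.
\item $f$ is $\Lambda$-periodic if and only if $\ell^\fq$ is, whenever $X$ is irreducible, and
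whenever $W$ is regular and $f$ has no base points (Theorem \ref{thm:main}).
\item a conformal torus comes from a regular point of $Gr(\H)$ if and only if it has trivial
normal bundle and finite spectral genus. That point is then necessarily of finite type, and
$\psi_W$ is a family of Floquet solutions (Theorem \ref{thm:class}).
\item without some such hypothesis (2) is false. There is a connected reducible $X$ for which $f$
and $U_W\neq0$ are real analytic and $\Lambda$-periodic on all of $\C$, while $\ell$ is not
$\Lambda$-periodic (Theorem \ref{thm:example}).
\end{enumerate}

The main work is in (1). If two Baker functions share a potential, the quotient of their dressing
operators has entire coefficients. We prove that a Baker function grows no faster than
$\exp(C|z|\log|z|)$ away from its poles, although its $\tau$-function may have order two. We then
prove a Liouville theorem for pseudo-differential operators with this growth. The latter is an
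infinite order analogue of a classical fact from the theory of Wittich and Frei (see \cite{Lai}):
a monic linear o.d.e.\ with entire coefficients, all of whose solutions have order at most one,
has constant coefficients.

The ``if'' part of (3) is a Grassmannian form of the familiar reconstruction of a finite gap
operator from a possibly singular curve (cf.\ \cite{Kri89,Sch,Tai,KleLSS}), and its proof uses
Krichever's method of formal Floquet solutions and their duals. The example in (4) uses the
elliptic Calogero-Moser curves of Krichever \cite{Kri80}, in the form given by D'Hoker and Phong
\cite{DHoP}. That doubles of these curves occur as spectral curves of tori was discovered by
Bohle and Taimanov \cite{BohT}.

\section{Baker functions and quaternionic holomorphic curves.}\label{sec:prelim}

We begin by recalling what we need from \cite{SegW,McI}, with $z$ and $\bar z$ treated as
independent variables. Throughout, $\partial=\partial/\partial z$, and for a holomorphic function
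$h$ we write $\bar h(\zeta)=\overline{h(\bar\zeta)}$.

\subsection{The Grassmannian.}
For $d=1,2$ let $H=L^2(S^1,\C^d)$, a space of row vectors, and let $H_+$ and $H_-$ be spanned by
the non-negative and the negative powers of $\zeta$. The Grassmannian $Gr(\C^d)$ consists of the
closed subspaces $W$ for which $\mathrm{pr}_+:W\to H_+$ is Fredholm of index zero and
$\mathrm{pr}_-:W\to H_-$ is Hilbert-Schmidt. Its big cell consists of the graphs of operators
$T:H_+\to H_-$. Set
\[
E=e^{z\zeta}\quad(d=1),\qquad E=\mathrm{diag}(e^{z\zeta},e^{w\zeta})\quad(d=2),
\]
and let $\Omega_W\subset\C^d$ be the set on which $WE^{-1}$ lies in the big cell. We always assume
that $\Omega_W\neq\emptyset$. For $d=1$ this is automatic \cite[Proposition 8.6]{SegW}. On
$\Omega_W$ the Baker function is the unique $d\times d$ matrix
\[
\Psi=ME,\qquad M=I+M_1\zeta^{-1}+M_2\zeta^{-2}+\cdots,
\]
whose rows lie in $W$. The derivatives of these rows at any point of $\Omega_W$ span a dense
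subspace of $W$.

We write $\|\cdot\|_R$ for the normalised $L^2$-norm on $|\zeta|=R$. The unit circle can be
replaced by any larger circle without changing $\Psi$, and brought back to radius one by rescaling
$\zeta$ and $z,w$. We do not distinguish between points related in this way.

\begin{lem}\label{lem:tau}
There is an entire function $\tau$ on $\C^d$, vanishing precisely off $\Omega_W$, for which
$\tau\Psi$ is entire and $|\tau|+\|\tau\Psi\|_1\leq\exp C(1+r^2)$ when $|z|,|w|\leq r$.
\end{lem}
\begin{proof}
After a translation $W$ is the graph of some $T$. Define an operator on $H_+$ by
$Bh=\mathrm{pr}_+((Th)E^{-1})E$. Then $\mathrm{pr}_+((h+Th)E^{-1})=(h+Bh)E^{-1}$. So $\Omega_W$ is
the set where $1+B$ is invertible, and there $\Psi=(1+T)(1+B)^{-1}E$, row by row. Replacing
$E^{-1}$ by its Taylor polynomial of degree $k$ turns $B$ into an operator of rank at most $dk$, so
the singular values satisfy $s_{dk+1}(B)\leq\|T\|e^{3r}2^{-k}$. Take $\tau=\det(1+B)$. Both $|\tau|$
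and $\|\tau(1+B)^{-1}\|$ are at most $\prod(1+s_k(B))$ \cite[Theorem V.5.1]{GohK}, and this product
is at most $\exp C(1+r^2)$.
\end{proof}

Let $W^\perp\in Gr(\C^d)$ be the annihilator of $W$ for the bilinear form $\Res(FG^t)$, where
$\Res$ is the coefficient of $\zeta^{-1}$. Then $\Omega_{W^\perp}=-\Omega_W$. We write the Baker
function of $W^\perp$ at the opposite point as $M^*E^{-1}$, and note that $M_1^*=-M_1^t$. For $d=1$
we write $m=1+\sum a_k\zeta^{-k}$ and $m^*=1+\sum a_k^*\zeta^{-k}$ in place of $M$ and $M^*$. They
satisfy the bilinear identities
\begin{equation}\label{eq:bilinear}
\Res\big(m^*(\partial+\zeta)^km\big)=0,\qquad k\geq0.
\end{equation}
As usual, these are equivalent to the statement that $K=1+\sum a_k\partial^{-k}$ has inverse
$1+\sum\partial^{-k}a_k^*$.

For $d=2$ write $\Psi=(\psi_{ab})$, with rows $\Psi_1,\Psi_2$, and set $u=(M_1)_{21}$ and
$v=-(M_1)_{12}$. These are meromorphic on $\C^2$. Since $WE^{-1}\cap H_-=0$ on $\Omega_W$, we have
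\begin{equation}\label{eq:system}
\partial_w\Psi_1=-v\Psi_2,\qquad\partial_z\Psi_2=u\Psi_1.
\end{equation}

\subsection{The quaternionic structure.}
Identify $L^2(S^1,\C^2)$ with $L^2(S^1,\H)$ by $(h_1,h_2)\mapsto h_1+j\bar h_2$. Then $Gr(\H)$
consists of the $W\in Gr(\C^2)$ which are left $\H$-subspaces. On the real plane $w=\bar z$, with
$z=x+iy$, the row $\Psi_1$ becomes the QKP Baker function
\[
\psi_W=\psi_{11}-j\psi_{21}=(1+O(\zeta^{-1}))e^{z\zeta},
\]
the row $\Psi_2$ becomes $j\psi_W$, and $v$ is the complex conjugate of $u$. Equation
\eqref{eq:system} becomes $\caD\psi_W=0$ for the Dirac potential $U_W=ju$. The QKP operator $L_W$
is the pseudo-differential operator in $\dy$ with $L_W\psi_W=-\psi_W\zeta$.

\begin{defn}
A point $W\in Gr(\H)$ is \emph{regular} if $\Omega_W$ contains the real plane. It is
\emph{admissible} if $\Omega_W$ meets every line $z=\mathrm{const}$.
\end{defn}
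Regular points are admissible. In the language of \cite{McI} they are the points whose
$\Gamma_1$-orbit lies in the big cell.

A closed left $\H$-subspace $V\subset W$ of codimension $n+1\geq2$ gives the quaternionic
holomorphic curve
\begin{equation}\label{eq:f}
f=\H\tilde f,\qquad\tilde f=\psi_W+V\in W/V\simeq\H^{n+1}
\end{equation}
(see \cite[Theorem 4.1]{McI}). It is defined on a dense open subset of $\C$, and it is linearly
full because the values of $\psi_W$ span $W$. One says $V$ is \emph{well-positioned} if $\tilde f$
has no zeroes. We call $f$ $\Lambda$-periodic if $f(z+\lambda)=f(z)$ for $\lambda\in\Lambda$
whenever both sides are defined.

\subsection{Spectral data.}
The points of finite type come from the following data \cite[\S3.4]{McI}. The curve $X$ is complete
and reduced, of arithmetic genus $g$, with an anti-holomorphic involution $\rho$ without fixed
points. It is either irreducible or has two components exchanged by $\rho$. There is a smooth point
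$P$ with local parameter $\zeta^{-1}$. Finally there is a line bundle $\caL$ of degree $g+1$, with a
quaternionic structure covering $\rho$ and a trivialisation near $P$, for which $\caL(-P-\rho P)$
is non-special. The space $W$ consists of the boundary values of sections of $\caL$ over the
complement of two discs about $P$ and $\rho P$.

Let $\ell(z,w)$ be the line bundle whose transition functions at $P$ and $\rho P$ are the two
entries of $E$, and put $\ell(z)=\ell(z,\bar z)$. Then $\Omega_W$ is the set where
$\caL(-P-\rho P)\otimes\ell(z,w)$ has no sections. Let $\fq$ be a $\rho$-invariant set of $2n+2$
smooth points other than $P,\rho P$. The sections vanishing on $\fq$ give a subspace $V=W_\fq$,
and so a curve \eqref{eq:f}. The same transition functions define $\ell^\fq(z)\in\Jac(X_\fq)$.

\begin{lem}\label{lem:irred}
If $X$ is irreducible then, on each line $z=a$, all points outside a discrete set lie in $\Omega_W$
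and have $u\neq0$. In particular $W$ is admissible.
\end{lem}
\begin{proof}
Let $\caF$ be a line bundle of degree $g-1$. As $X$ is irreducible, the data
$(X,\rho P,\caF(\rho P))$ define a point of $Gr(\C)$ \cite[\S6]{SegW}. So by
\cite[Proposition 8.6]{SegW} the bundle $\caF\otimes\ell(0,w)$ has no sections for $w$ outside a
discrete set. Apply this to $\caL(-P-\rho P)\otimes\ell(a,0)$ and to $\caL(-2P)\otimes\ell(a,0)$.
At a zero of $u$ in $\Omega_W$ the row $\Psi_2$ is a non-zero section of
$\caL(-2P)\otimes\ell(a,w)$, and the lemma follows.
\end{proof}

\section{The growth of Baker functions.}\label{sec:growth}

In this section we improve the order of growth in Lemma \ref{lem:tau} from two to one, for $\Psi$
rather than $\tau\Psi$. The first lemma shows that it is enough to control $M$ on a circle whose
radius is a power of $r$.

\begin{lem}\label{lem:doubling}
For $W\in Gr(\C^d)$ there is a constant $C$ such that each row $m$ of $M$ satisfies
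$\|m\|_1\leq R^{C(1+r)}\|m\|_R$ for all $R\geq e$, at all points of $\Omega_W$ with $|z|,|w|\leq r$.
\end{lem}
\begin{proof}
We may assume $W$ is the graph of $T$. The row $F=mE$ lies in $W$, so
$\|F\|_1\leq(1+\|T\|)\|\mathrm{pr}_+F\|_1\leq(1+\|T\|)\|F\|_e$. Therefore
$\|m\|_1\leq e^{C(1+r)}\|m\|_e$. The result follows because $\log\|m\|_R$ is a convex function of
$\log R$.
\end{proof}

We will often use Carath\'eodory's inequality in the following form. If
$S=\sum_{k\geq1}\beta_k\zeta^{-k}$ is holomorphic for $|\zeta|\geq R$ and $\Re S\leq B$ there, then
\begin{equation}\label{eq:cara}
|\beta_k|\leq2BR^k.
\end{equation}

The next lemma is the key step. Where $m$ has no zeroes the bilinear identities force $mm^*$ to be
close to $1$, and this excludes zeroes from a slightly larger region.

\begin{lem}\label{lem:key}
Let $m$ and $m^*$ be holomorphic on a neighbourhood of
$\{|z|\leq s,\ R\leq|\zeta|\leq\infty\}$ and equal to $1$ at $\zeta=\infty$. Write
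$mm^*=\sum p_k(z)\zeta^{-k}$. Let $B\geq1$, let $N,n$ be positive integers, and suppose that
$|m|\leq e^B$ on this set and that
\begin{enumerate}
\item[(a)] \eqref{eq:bilinear} holds for $k<N$,
\item[(b)] $|\sum_{k>N}p_k\zeta^{-k}|\leq1/2$ on this set,
\item[(c)] $m\neq0$ for $|z|\leq s$, $|\zeta|\geq e^nR$,
\item[(d)] $sR\geq300BN^4n$.
\end{enumerate}
Then $m\neq0$ for $|z|\leq s/2$, $|\zeta|\geq R$.
\end{lem}
\begin{proof}
Set $h=s/(2Nn)$. Suppose that $m\neq0$ for $|z|\leq s_1$, $|\zeta|\geq R_1$, where
$h<s_1\leq s$ and $R_1\geq e^{1/N}R$. We show that $m\neq0$ for $|z|\leq s_1-h$,
$|\zeta|\geq e^{-1/N}R_1$. The lemma follows from (c) by $Nn$ such steps.

For a series $F=\sum_{k\geq0}F_k(z)\zeta^{-k}$ define the submultiplicative seminorm
\[
|F|_t=\sum_{k=0}^NR_1^{-k}\max_{|z|\leq t}|F_k(z)|.
\]
Let $S=\log m$. By \eqref{eq:cara} and Cauchy's estimate, $|\partial S|_{s_1-h/2}\leq4NB/h$. The
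series $Q_k=\zeta^{-k}m^{-1}(\partial+\zeta)^km$ have constant term $1$ and satisfy
\begin{equation}\label{eq:Q}
Q_0=1,\qquad Q_{k+1}=Q_k+\zeta^{-1}(\partial Q_k+Q_k\partial S).
\end{equation}
Put $t_k=s_1-h/2-kh/(2N)$. Cauchy's estimate gives
$|Q_{k+1}|_{t_{k+1}}\leq(1+\delta)|Q_k|_{t_k}$ for $k<N$, where $\delta=6NB/(hR_1)$. By (d) we have
$N^2\delta\leq1/25$. So for $t=s_1-h$ and $k\leq N$,
\[
|Q_k-1|_t\leq(1+\delta)^N-1\leq2N\delta.
\]
By (a), for $k<N$ the coefficient of $\zeta^{-k-1}$ in $(1-Q_k)mm^*$ is $p_{k+1}$. Summing over $k$
gives $|mm^*-1|_t\leq2N^2\delta|mm^*|_t$, whence $|mm^*-1|_t\leq4N^2\delta$. Thus for $|z|\leq t$
and $|\zeta|\geq e^{-1/N}R_1$ we have
\[
\Big|\sum_{k=1}^Np_k\zeta^{-k}\Big|\leq4e/25<1/2.
\]
Together with (b) this shows that $mm^*\neq0$ there.
\end{proof}

Call a subset of $\C$ \emph{thin} if it lies in a union of discs whose radii have finite sum. A
thin set has finite outer area, and for every large $r$ it misses some circle $|z|=r'$ with
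$r\leq r'\leq r+1$.

\begin{prop}\label{prop:growth}
For every point of $Gr(\C)$ there is a constant $C$ such that, outside a thin set,
\[
\|m(z)\|_1+\|m^*(z)\|_1\leq\exp(C|z|\log|z|).
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:tau}, $m$ and $m^*$ are quotients of entire functions of order at most two, with
a common scalar denominator $\tau$. Let $z_k$ be its non-zero roots, so that
$\sum|z_k|^{-3}<\infty$. By Hadamard's minimum modulus theorem \cite[\S8.71]{Tit},
$|\tau(z)|\geq\exp(-|z|^3)$ for large $z$ outside the discs $|z-z_k|<|z_k|^{-3}$.

Let $a$ lie outside the discs of twice these radii, with $r=|a|$ large, and put
$B=\lceil r^4\rceil$. Then $|m|,|m^*|\leq e^B$ for $|z-a|\leq r^{-4}$ and $|\zeta|\geq2$. Apply
Lemma \ref{lem:key} about $a$, with $s=r^{-4}$, $N=n=B$ and $R=r^{29}$. Conditions (b) and (c)
follow from $|p_k|\leq2^ke^{2B}$ and $|a_k|\leq2^ke^B$, and (d) holds for large $r$. So
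$m(a,\zeta)\neq0$ for $|\zeta|\geq r^{29}$. Now \eqref{eq:cara} gives $|m(a,\zeta)|\leq2$ for
$|\zeta|=r^{34}$, and Lemma \ref{lem:doubling} gives the bound for $m$. The bound for $m^*$ follows
by symmetry.
\end{proof}

\begin{cor}\label{cor:u}
Let $W\in Gr(\C^2)$ and suppose $uv\neq0$ at $(z_0,w_0)\in\Omega_W$. Then, outside thin sets,
\[
\big|\log|u(z,w_0)|\big|\leq C|z|\log|z|,\qquad\big|\log|u(z_0,w)|\big|\leq C|w|\log|w|.
\]
\end{cor}
\begin{proof}
We may assume $z_0=w_0=0$, so that $W$ is the graph of $T$. The space
\begin{equation}\label{eq:scalar}
\caV=\{h_1;\ (h_1,h_2)\in W,\ \mathrm{pr}_+h_2=0\}
\end{equation}
is the graph of a diagonal block of $T$. So it lies in $Gr(\C)$, and its Baker function is
$\psi_{11}(z,0)$. In \eqref{eq:scalar} $h_2$ depends boundedly on $h_1$, and therefore
$|v(z,0)|\leq C\|\psi_{11}(z,0)\|_1$.

Next let $\caV'=\caV\oplus\C\psi_{21}(0,0)$. Since $u(0,0)\neq0$, the space $\zeta\caV'$ lies in the
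big cell of $Gr(\C)$. We have $\psi_{21}(z,0)-\psi_{21}(0,0)\in\caV$, so the Baker function of
$\zeta\caV'$ is $\zeta\psi_{21}(z,0)/u(z,0)$. Its component along $\zeta\psi_{21}(0,0)$ is
$1/u(z,0)$.

Proposition \ref{prop:growth} therefore bounds $v$ and $1/u$ along $w=0$. Passing to $W^\perp$
exchanges $u$ and $v$, so it also bounds $u$ and $1/v$. Finally, exchanging the two components of
$\C^2$ exchanges $z$ with $w$ and $u$ with $-v$.
\end{proof}

\section{The Dirac potential determines the Baker function.}\label{sec:rigid}

\subsection{A Liouville theorem.}

\begin{prop}\label{prop:liouville}
Let $A=1+\sum\alpha_k\partial^{-k}$ and $A^{-1}=1+\sum\partial^{-k}\alpha_k^*$ have entire
coefficients. Suppose that for each $\epsilon>0$ there is a constant $C$ with
\begin{equation}\label{eq:H}
|\alpha_k(z)|+|\alpha_k^*(z)|\leq Ck^{\epsilon k}\exp(|z|^{1+\epsilon})\qquad(k\geq1,\ z\in\C).
\end{equation}
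Then $Ae^{z\zeta}=e^{z\phi(\zeta)}g(\zeta)$ for formal series $\phi=\zeta+O(\zeta^{-1})$ and
$g=1+O(\zeta^{-1})$ with constant coefficients.
\end{prop}
\begin{proof}
The formal series $m=1+\sum\alpha_k\zeta^{-k}$ and $m^*=1+\sum\alpha^*_k\zeta^{-k}$ satisfy
\eqref{eq:bilinear}. Write $S=\log m=\sum\beta_k\zeta^{-k}$ and $mm^*=\sum p_k\zeta^{-k}$. Call
$\nu>0$ \emph{good} if every $\beta_k$ is a polynomial of degree at most $1+\nu k$. We must show
that there are arbitrarily small good $\nu$.

Fix $\nu>0$ and any $\epsilon<\min(\nu/4,1/2)$, and let $r$ be large. Put
$N_1=\lfloor r^2\rfloor$ and $B=2r^{1+\epsilon}$, and let $m_r,m_r^*$ be the truncations of $m,m^*$
after the term $\zeta^{-N_1}$. They satisfy \eqref{eq:bilinear} for $k<N_1$. On the set
$|z|\leq r$, $|\zeta|\geq r^\nu$ their $k$-th terms are at most
$C\exp(r^{1+\epsilon})r^{-\nu k/2}$. Hence on this set $|m_r|\leq e^B$, and the sum of the terms of
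$m_rm_r^*$ beyond $\zeta^{-N_1}$ tends uniformly to zero as $r\to\infty$. Suppose we know that
\begin{equation}\label{eq:zerofree}
m_r\neq0\quad\text{for }|z|\leq r/4,\ |\zeta|\geq r^\nu,\text{ and all large }r.
\end{equation}
Then \eqref{eq:cara} gives $|\beta_k(z)|\leq4r^{1+\epsilon+\nu k}$ for $|z|\leq r/4$ and
$k\leq N_1$. Letting $r\to\infty$ and then $\epsilon\to0$, we see that $\nu$ is good.

First take $\nu=11$. Lemma \ref{lem:key} applies to $m_r,m_r^*$ with $s=r$, $R=r^{11}$ and
$N=n=N_1$, condition (c) following from Cauchy's estimate. So $m_r\neq0$ for $|z|\leq r/2$,
$|\zeta|\geq r^{11}$, and $11$ is good.

Now let $\kappa\leq11$ be the infimum of the good numbers, and suppose $\kappa>0$. Then $\kappa$ is
good. Consider the ring of series whose coefficient of $\zeta^{-k}$ is a polynomial of degree at
most $\kappa k$ for each $k$. It contains $\partial S$, and hence all the $Q_k$, by \eqref{eq:Q}.
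Since $p_{k+1}$ is the coefficient of $\zeta^{-k-1}$ in $(1-Q_k)mm^*$, induction gives
$\deg p_k\leq\kappa k$. Set
\[
c=\kappa/11,\qquad\nu=\kappa(1-c/8),\qquad N=\lceil r^c\rceil,
\]
with $\epsilon$ as above. By \eqref{eq:H}, $|p_k|\leq(C_1k^\epsilon)^k$ on the circle $|z|=\sqrt k$.
The bound on the degree then gives, for $N<k\leq N_1$ and $|z|\leq r$,
\[
|p_k(z)|^{1/k}\leq C_1k^\epsilon(r/\sqrt k)^\kappa\leq C_1r^\kappa k^{-\kappa/4}
\leq C_1r^{\nu-c\kappa/8}.
\]
So condition (b) of Lemma \ref{lem:key} holds for this $N$, with $s=r/2$ and $R=r^\nu$. Condition
(c) holds with $n=\lceil11\log r\rceil$, by the previous paragraph. Condition (d) holds because
$BN^4n/s=O(r^{\epsilon+4c}\log r)$ and $\epsilon+4c<7\kappa/8\leq\nu$. The lemma gives
\eqref{eq:zerofree}. Thus $\nu<\kappa$ is good, which is a contradiction.
\end{proof}

\subsection{The quotient of two dressing operators.}

\begin{prop}\label{prop:quotient}
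Let $K$ and $K'$ be the dressing operators of two points of $Gr(\C)$. If $A=K^{-1}K'$ has entire
coefficients then it satisfies \eqref{eq:H}.
\end{prop}
\begin{proof}
To the operator $b\,\partial^{-k}c$ assign the Volterra kernel $b(z)c(s)(z-s)^{k-1}/(k-1)!$. Products
of operators of negative order correspond to composition of kernels. The kernels of $K'-1$ and
$K^{-1}-1$ are
\[
G'(z,s)=\sum_{k\geq1}a_k'(z)\frac{(z-s)^{k-1}}{(k-1)!},\qquad
G^*(z,s)=\sum_{k\geq1}a_k^*(s)\frac{(z-s)^{k-1}}{(k-1)!},
\]
where $a_k'$ are the coefficients of $K'$. By Lemma \ref{lem:tau}, $G'$ is entire in $s$ and
meromorphic in $z$, while $G^*$ is entire in $z$ and meromorphic in $s$. The poles lie in a fixed
discrete set $Z$. Near the diagonal, and away from $Z$, the kernel of $A-1$ is
\begin{equation}\label{eq:G}
\begin{split}
G(z,s)&=G^*(z,s)+G'(z,s)+\int_s^zG^*(z,t)G'(t,s)\,dt\\
&=\sum_{k\geq1}\alpha_k(z)\frac{(z-s)^{k-1}}{(k-1)!}.
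\end{split}
\end{equation}

We claim that $G$ extends to an entire function on $\C^2$. Let $a\in Z$. On a small circle about $a$
Cauchy's estimate gives $|\alpha_k|\leq C^k(k-1)!$. Since $\alpha_k$ is entire, the same bound holds
inside the circle. So the series in \eqref{eq:G} extends $G$ holomorphically to a neighbourhood of
$(a,a)$. On the other hand, moving $z$ once around $a$ changes the integral by $2\pi i$ times the
residue of its integrand at $t=a$. This residue is an entire function of $(z,s)$ which vanishes near
$(a,a)$, so it vanishes identically. Therefore the first line of \eqref{eq:G} is independent of the
path, and defines $G$ on $(\C\setminus Z)^2$. The principal part of $G$ along $z=a$ depends
holomorphically on $s$ and vanishes for $s$ near $a$, so it is zero. The same holds along $s=a$. The
remaining isolated points are removable, and the claim follows.

Now let $|z|=|s|=r$, where this circle misses the thin sets of Proposition \ref{prop:growth}, and
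integrate along the circle. We obtain $|G|\leq\exp(Cr\log r)$. By the maximum principle such a bound
holds for $|z|,|s|\leq r$ and all $r\geq2$. Cauchy's estimate on $|s-z|=k^{1-\epsilon/2}$ gives
\eqref{eq:H} for $\alpha_k$. The operator $A^{-1}=(K')^{-1}K$ also has entire coefficients, so its
kernel obeys the same bound. Cauchy's estimate in $z$ then gives \eqref{eq:H} for $\alpha_k^*$.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $W,W'\in Gr(\H)$ be admissible, with $U_W=U_{W'}$. Then there are convergent series
$\phi=\zeta+O(\zeta^{-1})$ and $g=1+O(\zeta^{-1})$, with constant complex coefficients, for which
\[
\psi_{W'}(z,\zeta)=\psi_W(z,\phi(\zeta))\,g(\zeta).
\]
\end{thm}
\begin{proof}
The functions $u,v$ for $W$ and $W'$ agree on the real plane, and hence on $\C^2$. Write
$\psi_{11}=Ke^{z\zeta}$, where $K=1+\sum a_k(z,w)\partial^{-k}$. By \eqref{eq:system},
\[
\psi_{21}=\partial^{-1}uKe^{z\zeta},\qquad\partial_wK=-v\partial^{-1}uK.
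\]
The same equations hold for $W'$. So the coefficients of $A=K^{-1}K'$ are meromorphic functions of
$z$ alone. They are holomorphic on $\Omega_W\cap\Omega_{W'}$. By admissibility this set omits only a
discrete subset of each line $z=\mathrm{const}$, so they are entire.

Fix $w=w_0$ so that this line meets $\Omega_W\cap\Omega_{W'}$. As in \eqref{eq:scalar}, $K$ and $K'$
restrict on it to the dressing operators of points of $Gr(\C)$. By Propositions
\ref{prop:quotient} and \ref{prop:liouville}, $Ae^{z\zeta}=e^{z\phi}g$. Applying $K$ and
$\partial^{-1}uK$ gives the required identity as one of formal series.

At a fixed point of $\Omega_W\cap\Omega_{W'}$, the functions $p=\partial\log\psi_{11}$ and
$p'=\partial\log\psi'_{11}$ are convergent series of the form $\zeta+O(\zeta^{-1})$, and
$p'=p\circ\phi$. Hence $\phi$ converges, and then so does $g$.
\end{proof}

\section{Periodicity.}\label{sec:periodic}

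\subsection{From the potential to the Baker function.}
The following result needs only one period.

\begin{thm}\label{thm:floquet}
Let $W$ be admissible, and suppose $U_W(z+\lambda)=\mu^{-1}U_W(z)\mu$ for some $\lambda\in\C^\times$
and $\mu\in S^1$. Then for large $|\zeta|$
\begin{equation}\label{eq:floquet}
\psi_W(z+\lambda,\zeta)=\mu^{-1}\psi_W(z,\zeta)\chi_\lambda(\zeta),\qquad
\chi_\lambda=\mu e^{\lambda\zeta}g_\lambda(\zeta),
\end{equation}
where $g_\lambda=1+O(\zeta^{-1})$ is complex valued and holomorphic. In particular
$L_W(z+\lambda)=\mu^{-1}L_W(z)\mu$.
\end{thm}
\begin{proof}
The admissible point $We^{-\lambda\zeta}\mu^{-1}$ has Baker function
$\mu\psi_W(z+\lambda)e^{-\lambda\zeta}\mu^{-1}$ and potential $U_W$. Put $m=\psi_We^{-z\zeta}$.
Theorem \ref{thm:rigid} gives
\[
m(z+\lambda,\zeta)=\mu^{-1}m(z,\phi(\zeta))\,\mu\,e^{z(\phi(\zeta)-\zeta)}g(\zeta),
\]
and we must show that $\phi$ is the identity. Suppose instead that
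$\phi=\zeta+b\zeta^{-k}+\cdots$ with $b\neq0$ and $k\geq1$.

Choose $z_0$ so that $\psi_W$ is defined at all the points $z_0+n\lambda$. For a suitable constant
$C_0$ the iterates $\phi^l$, $l\leq n$, are defined on $|\zeta|\geq R_n=C_0n^{1/(k+1)}$ and satisfy
$|\phi^l(\zeta)|\geq|\zeta|/2$. In that region
\begin{gather*}
m(z_0+n\lambda,\zeta)=\mu^{-n}m(z_0,\phi^n(\zeta))\mu^n\exp S_n(\zeta),\\
S_n=\sum_{l=0}^{n-1}\Big[(z_0+(n-1-l)\lambda)(\phi^{l+1}-\phi^l)+\log g\circ\phi^l\Big],
\end{gather*}
and we may assume $1/2\leq|m(z_0,\phi^n(\zeta))|\leq2$. Since $|S_n|\leq Cn^2/|\zeta|$, the functions
$m(z_0+n\lambda)$ are uniformly bounded on the circles $|\zeta|=n^2$. Lemma \ref{lem:doubling} gives
$\|m(z_0+n\lambda)\|_1\leq\exp(Cn\log n)$, and hence $\Re S_n\leq Cn\log n$ for $|\zeta|\geq R_n$.
By \eqref{eq:cara} the coefficient of $\zeta^{-k}$ in $S_n$ is
$O(n^{1+k/(k+1)}\log n)=o(n^2)$. But the formula for $S_n$ shows that this coefficient is
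$b\lambda n^2/2+O(n)$, a contradiction.
\end{proof}

\subsection{From the curve to the potential.}
At first sight a periodic curve only has a potential which is periodic up to a holomorphic gauge
transformation. We need to know that this gauge transformation is constant.

\begin{prop}\label{prop:gauge}
Suppose that either $W$ comes from an irreducible spectral curve, or $W$ is regular and $V$ is
well-positioned. If the curve \eqref{eq:f} is $\Lambda$-periodic then $U_W\neq0$, and there is
$c\in\Hom(\Lambda,\C^\times)$ for which
\[
\tilde f(z+\lambda)=c_\lambda\tilde f(z),\qquad
U_W(z+\lambda)=\mu(\lambda)^{-1}U_W(z)\mu(\lambda),\qquad\mu(\lambda)=|c_\lambda|/c_\lambda.
\]
\end{prop}
\begin{proof}
We have $\tilde f(z+\lambda)=c_\lambda(z)\tilde f(z)$, where $c=c_\lambda$ is an $\H$-valued quotient
of real analytic functions. The Dirac equations at $z$ and at $z+\lambda$ give
\[
(ic-ci)\tilde f_y+\big(c_x+ic_y+2U_W(z+\lambda)c-2cU_W(z)\big)\tilde f=0.
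\]
Since $f$ is not constant, $\tilde f$ and $\tilde f_y$ are independent on a dense open set. So $c$ is
complex valued and holomorphic, and
\begin{equation}\label{eq:gauge}
u(z+\lambda,w+\bar\lambda)\,c_\lambda(z)=u(z,w)\,\bar c_\lambda(w).
\end{equation}

We check that $u\neq0$ and that $c_\lambda$ is entire and has no zeroes. In the irreducible case this
follows from \eqref{eq:gauge} and Lemma \ref{lem:irred}. In the regular case the claim about
$c_\lambda$ is clear. If $u$ were zero then $\psi_W(z)=\psi_{11}(z,0)$ would be an entire scalar Baker
function. Then $\tilde f:\C\to\C^{2n+2}$ would be holomorphic, with
$\log|\tilde f|\leq C|z|\log|z|$ for large $z$ by Proposition \ref{prop:growth}. The function
$\Delta\log|\tilde f|$ is non-negative and periodic, so Jensen's formula would force it to vanish,
and $f$ would be constant.

By \eqref{eq:gauge} with $w$ fixed and Corollary \ref{cor:u}, $\log|c_\lambda|\leq Cr\log r$ on
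arbitrarily large circles $|z|=r$. Hence $c_\lambda=\exp(\alpha_\lambda z+\gamma_\lambda)$. The
relation $c_{\lambda+\lambda'}(z)=c_\lambda(z+\lambda')c_{\lambda'}(z)$ shows that $\alpha_\lambda$ is
additive in $\lambda$ and that
\begin{equation}\label{eq:symm}
\Re(\alpha_\lambda\lambda')=\Re(\alpha_{\lambda'}\lambda).
\end{equation}
A set of finite area meets almost every translate of $\Lambda$ in a finite set. So by Corollary
\ref{cor:u} and Fubini's theorem there is a point $(z_0,w_0)$ for which both
$\log|u(z_0+\lambda,w_0)|$ and $\log|u(z_0,w_0-\bar\lambda)|$ are $o(|\lambda|^2)$ as
$\lambda\to\infty$ in $\Lambda$. By \eqref{eq:gauge} their difference is
$-\Re(\alpha_\lambda\lambda)+O(|\lambda|)$. So the quadratic form $\Re(\alpha_\lambda\lambda)$
vanishes. Together with \eqref{eq:symm} this gives $\Re(\alpha_\lambda\lambda')=0$ for all
$\lambda'$, that is, $\alpha_\lambda=0$. The statement about $U_W$ is now \eqref{eq:gauge}.
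\end{proof}

\subsection{The periodicity theorem.}

\begin{thm}\label{thm:main}
Let $f:\C\to\HP^n$ correspond to spectral data $(X,\rho,P,\caL,\fq)$. Suppose that either $X$ is
irreducible, or $W$ is regular and $W_\fq$ is well-positioned. Then $f$ is $\Lambda$-periodic if and
only if $\ell^\fq$ is $\Lambda$-periodic. In particular, every period lattice of $f$ is a period
lattice of $\ell$.
\end{thm}
\begin{proof}
Sufficiency is \cite[Corollary 4.4 and Lemma 4.5]{McI}. Suppose that $f$ is periodic and fix
$\lambda\in\Lambda$. By Proposition \ref{prop:gauge} and Theorem \ref{thm:floquet}, equation
\eqref{eq:floquet} holds.

On the real plane the rows $\Psi_1(z),\Psi_2(z)$ are holomorphic sections of $\caL$ over
$X^\circ=X\setminus\{P,\rho P\}$. Since $U_W\neq0$, for generic $z$ they do not vanish on any
component. Equation \eqref{eq:floquet} says that
\[
\Psi_1(z+\lambda)=\mu^{-1}h\Psi_1(z),\qquad\Psi_2(z+\lambda)=\mu h\Psi_2(z),
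\]
where $h=\chi_\lambda$ near $P$ and $h=\overline{\rho^*\chi_\lambda}$ near $\rho P$. So $h$ extends
meromorphically to $X^\circ$, and $\overline{\rho^*h}=h$. The $x$-derivatives of $\Psi_1$ and $\Psi_2$
at $z=0$ span all algebraic sections of $\caL$ over the affine curve $X^\circ$. The same holds at any
other point of $\Omega_W$, after twisting by $\ell(z)$, and so they generate $\caL$. For generic $z$
their products with $h$ are holomorphic, so $h$ is holomorphic. Replacing $\lambda$ by $-\lambda$
shows that $1/h$ is holomorphic as well. Thus $h$ trivialises $\ell(\lambda)$.

Finally, $\tilde f(z)$ is the restriction of $\Psi_1(z)$ to $\fq$. Since $f$ is linearly full, for
each $Q\in\fq$ this restriction is not identically zero at one of $Q,\rho Q$. At that point
$\tilde f(z+\lambda)=c_\lambda\tilde f(z)$ gives $h=|c_\lambda|$, and by reality the same holds at the
other. So $h$ descends to $X_\fq$, where it trivialises $\ell^\fq(\lambda)$.
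\end{proof}

\begin{rem}
In these cases the assumption on $\ell$ can therefore also be dropped from the description of Darboux
transforms and the comparison of spectral curves in \cite[\S\S5,6]{McI}.
\end{rem}

\section{Tori of finite spectral genus.}\label{sec:genus}

Let $U:\C\to j\C$ be smooth, with $U(z+\lambda)=\mu(\lambda)^{-1}U(z)\mu(\lambda)$ for some
$\mu\in\Hom(\Lambda,S^1)$. Its multiplier spectrum is the set of $\chi\in\Hom(\Lambda,\C^\times)$ for
which $\caD\xi=0$ has a solution $\xi\neq0$ with
$\xi(z+\lambda)=\mu(\lambda)^{-1}\xi(z)\chi_\lambda$. A \emph{multiplier Baker function} is a smooth
family of solutions
\[
\psi=me^{z\zeta},\qquad m=1+\sum a_k(z)\zeta^{-k},\qquad z\in\C,\ |\zeta|>R,
\]
which satisfies \eqref{eq:floquet} for all $\lambda\in\Lambda$. We need the following results of
Bohle, Pedit and Pinkall \cite[Theorem 2.6 and \S\S4,5]{BohPP} (see also \cite[Theorem 2.1]{McI}).
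\begin{enumerate}
\item The spectrum is an analytic curve. Its normalisation $\Sigma$ has an anti-holomorphic
involution $\rho$, and carries a holomorphic line bundle of Floquet solutions, the kernel bundle.
Off a discrete set its fibres contain all solutions with the given multiplier.
\item Either $\Sigma$ has infinite genus and one end, or it has finite genus and is compactified by
two points exchanged by $\rho$, each component containing at least one of them.
\item If the genus is finite there is a multiplier Baker function.
\end{enumerate}
The genus of $\Sigma$ is called the spectral genus.

\subsection{Periodic points are of finite type.}

\begin{lem}\label{lem:hatW}
If there is a multiplier Baker function $\psi$ then $\Sigma$ has finite genus. Further, on any large
circle the closed left $\H$-span of the functions $\psi(z,\cdot)$ lies in the space $\hat W$ of
boundary values of sections of a line bundle over a compact bordered surface $\Sigma_0\subset\Sigma$.
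\end{lem}
\begin{proof}
The map $\zeta\mapsto\chi(\zeta)$ lifts to a holomorphic map $\iota$ into $\Sigma$, and
$\psi(\cdot,\zeta)$ spans the kernel bundle at $\iota(\zeta)$. Write $\psi=\psi_1+j\psi_2$. The point
$\iota(\zeta)$ determines $\partial\log\psi_1(0,\zeta)=\zeta+O(\zeta^{-1})$, so $\iota$ is injective
near $\infty$. Also $\chi(\zeta)$ leaves every compact set as $\zeta\to\infty$. So $\iota$
parameterises a planar end of $\Sigma$. By (2) the genus is finite, and $\zeta^{-1}$ is a local
parameter at one of the two added points.

Let $\Sigma_0$ be the complement of a disc about this point and of its image under $\rho$. Evaluating
the two complex components of a Floquet solution at $z$ gives two holomorphic sections of the dual of
the kernel bundle. Trivialise the kernel bundle over the two ends by $\psi(\cdot,\zeta)$ and
$-\psi(\cdot,\bar\zeta)j$. The boundary values of the two sections are then $(\psi_1,\bar\psi_2)$ and
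$(\psi_2,-\bar\psi_1)$, which represent $\psi(z)$ and $-j\psi(z)$.
\end{proof}

By \cite[\S6]{SegW}, on $\hat W$ the projection $\mathrm{pr}_+$ is Fredholm, of some index, and
$\mathrm{pr}_-$ is Hilbert-Schmidt.

\begin{prop}\label{prop:finite}
Suppose $W$ is regular and $U_W$ has monodromy $\mu\in\Hom(\Lambda,S^1)$. Then $\psi_W$ is a
multiplier Baker function, the spectral genus is finite, and $W$ is of finite type.
\end{prop}
\begin{proof}
The first two claims are Theorem \ref{thm:floquet} and Lemma \ref{lem:hatW}. On a large circle
$W\subset\hat W$, with finite codimension because $\mathrm{pr}_+$ is Fredholm on both. Fix
$\lambda\neq0$. The holomorphic function $\chi_\lambda$ on $\Sigma$ preserves $\hat W$, and it
preserves $W$ by \eqref{eq:floquet}. So $p(\chi_\lambda)\hat W\subset W$ for some polynomial
$p\neq0$. Since $\chi_\lambda$ is not constant on any component, $p(\chi_\lambda)$ has a finite
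divisor of zeroes $D$ in $\Sigma_0$. Every rational function $h$ which is regular on $\Sigma$ and
vanishes on $D$ satisfies $hW\subset p(\chi_\lambda)\hat W\subset W$. By Riemann-Roch the algebra of
real functions preserving $W$ has elements of every large order, with arbitrary leading coefficient.
Hence $W$ is of finite type \cite[\S6.1]{McI}.
\end{proof}

\subsection{The converse.}
Now suppose that $\Sigma$ has finite genus, and let $\psi$ be a multiplier Baker function. Rotate $z$
so that $\Lambda$ contains some $\lambda_1>0$, and change $\zeta$ by $O(\zeta^{-1})$ so that
$g_{\lambda_1}=1$. Write $\psi=Ke^{z\zeta}$ with $K=1+\sum a_k\dx^{-k}$, and define the formal dual
Baker function by
\[
K^{-1}=1+\sum\dx^{-k}b_k,\qquad\psi^\dagger=e^{-z\zeta}m^\dagger,\qquad
m^\dagger=1+\sum\zeta^{-k}b_k.
\]
The Dirac equation says that $(\dy-i\dx-2iU)K=K(\dy-i\dx)$, and \eqref{eq:floquet} says that
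$K(z+\lambda)=\mu^{-1}K(z)\mu\,g_\lambda(\dx)$. Inverting these gives
\begin{equation}\label{eq:dual}
\psi^\dagger_xi-\psi^\dagger_y=2\psi^\dagger iU,\qquad
\psi^\dagger(z+\lambda)=\chi_\lambda^{-1}\psi^\dagger(z)\mu(\lambda).
\end{equation}
The first equation is the transpose of the Dirac equation. It implies that $\psi^\dagger dz\,\xi$ is
closed whenever $\caD\xi=0$.

\begin{lem}\label{lem:dual}
The series $\psi^\dagger$ converges to a smooth function on a region $z\in\C$, $|\zeta|>R$.
\end{lem}
\begin{proof}
First we note that two \emph{formal} multiplier Baker functions for the same potential and the same
$\mu$ differ only by a formal change of $\zeta$ and a complex factor $g(\zeta)$. Indeed, suppose they
agree before the term $\zeta^{-k}$. The Dirac equation shows that the difference of their $k$-th
coefficients is complex and holomorphic, and \eqref{eq:floquet} shows that it has constant additive
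periods. So it has the form $d_0+d_1z$. It is removed by the factor $1+d_0\zeta^{-k}$ and the change
$\zeta\mapsto\zeta+d_1\zeta^{-k}$. If both functions have $g_{\lambda_1}=1$, no change of $\zeta$
occurs.

Let $q^t=j\bar qj^{-1}$, the anti-automorphism of $\H$ which fixes $\C$. By \eqref{eq:dual},
$\psi^\dagger(z,-\zeta)^t$ is a formal multiplier Baker function for $U^t$ and $\mu^{-1}$. The Dirac
operator with a given multiplier has index zero, so the spectrum of its transpose is the image of its
own under $\chi\mapsto\chi^{-1}$. Thus $U^t$ has finite spectral genus, and it has a convergent
multiplier Baker function. It follows that $m^\dagger=g\,m^\sharp$, where $m^\sharp$ converges and $g$
is a formal series with constant complex coefficients.

Put $a_0=b_0=1$. The coefficient of $\dx^{-n}$ in $K^{-1}K=1$ is $\sum_{k+l=n}b_ka_l$ plus
$x$-derivatives of other products $b_ka_l$. As $g_{\lambda_1}=1$, the complex parts of all these
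products have period $\lambda_1$. So the complex part of $m^\dagger m$ has mean $1$ over
$[0,\lambda_1]$. Hence $1/g$ is the mean of the complex part of $m^\sharp m$, and $g$ converges.
\end{proof}

\begin{prop}\label{prop:converse}
The function $\psi$ is the Baker function of a regular $W\in Gr(\H)$. Every bounded solution of
$\caD\xi=0$ has the form $\alpha(\psi_W)$ for a continuous left $\H$-linear form $\alpha$ on $W$.
\end{prop}
\begin{proof}
On a large circle let $W$ be the closed left $\H$-span of the $\psi(z)$, and define
\[
\langle h,h'\rangle=\oint h(\zeta)\frac{d\zeta}{2\pi i}h'(\zeta).
\]
For fixed $s$ the function $\langle\psi(z),\psi^\dagger(s)\rangle$ solves the Dirac equation. Its
$k$-th $x$-derivative at $z=s$ is the coefficient of $\dx^{-1}$ in $\dx^kKK^{-1}$, which is zero. By
the Dirac equation it then vanishes to infinite order at $s$. Non-zero solutions only have zeroes of
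finite order (see \cite{FerLPP}), so it vanishes identically. Thus $W$ is orthogonal to every
$\psi^\dagger(s)$, and hence to all their $x$-derivatives. Comparing leading terms gives
$We^{-s\zeta}\cap H_-=0$.

By Lemma \ref{lem:hatW}, on $We^{-s\zeta}$ the projection $\mathrm{pr}_-$ is Hilbert-Schmidt and
$\mathrm{pr}_+$ has closed range. This range contains all polynomials, as one sees from the
$x$-derivatives of $\psi$ at $s$. So $We^{-s\zeta}$ lies in the big cell for every $s$, and
$\psi_W=\psi$.

Given a bounded solution $\xi$, set
\[
\omega(z,\zeta)=\int_z^\infty\psi^\dagger(s,\zeta)\,ds\,\xi(s),
\]
along the ray in the direction of $\bar\zeta$. By \eqref{eq:dual} we have
$|m^\dagger(s,\zeta)|\leq Ce^{|s|}$ for large $|\zeta|$, so the integral converges. The integrand is
closed, so the ray may be rotated slightly, and $\omega$ is holomorphic in $\zeta$. Dominated
convergence gives $\zeta e^{z\zeta}\omega(z,\zeta)\to\xi(z)$ as $\zeta\to\infty$. Hence
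$\langle\psi(z),\omega(z)\rangle=\xi(z)$. But $\omega(0)-\omega(z)=\int_0^z\psi^\dagger ds\,\xi$ is
orthogonal to $W$. So $\alpha=\langle\cdot,\omega(0)\rangle$ has the required property.
\end{proof}

Recall from \cite[\S2]{McI} that a quaternionic holomorphic curve $f:\C/\Lambda\to\HP^n$ is a line
bundle $L$ whose dual has a quaternionic holomorphic structure, for which the coordinates of $f$ are
holomorphic sections. When $L$ has degree zero this structure is a Dirac operator as above, and the
holomorphic sections are the solutions with trivial multiplier. For a conformal immersion into $S^4$,
degree zero means that the normal bundle is trivial.

\begin{thm}\label{thm:class}
For a linearly full quaternionic holomorphic curve $f:\C/\Lambda\to\HP^n$, $n\geq1$, the following are
equivalent.
\begin{enumerate}
\item[(a)] Up to congruence and a linear change of $z$, $f$ is the curve \eqref{eq:f} of a regular
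$W\in Gr(\H)$ and a well-positioned $V\subset W$.
\item[(b)] $f$ has degree zero and finite spectral genus.
\end{enumerate}
Every $W$ as in \textup{(a)} is of finite type, and $\psi_W$ is a multiplier Baker function.
\end{thm}
\begin{proof}
Assume (a). By Proposition \ref{prop:gauge} the bundle $L$ has constant complex transition factors
$c_\lambda$, so it has degree zero. The holomorphic sections of $L^*$ are the solutions of $\caD\xi=0$
with $\xi(z+\lambda)=c_\lambda\xi(z)$. So the spectrum of $L^*$ is that of $U_W$ multiplied by the
character $|c|^{-1}$. Proposition \ref{prop:finite} now gives (b) and the last statement.

Assume (b). The coordinates of $f$ are independent solutions $\xi_0,\ldots,\xi_n$ with trivial
multiplier and no common zero. They are bounded, so $\xi_k=\alpha_k(\psi_W)$ by Proposition
\ref{prop:converse}. Take $V=\bigcap\ker\alpha_k$.
\end{proof}

\section{A reducible counterexample.}\label{sec:example}

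When $X$ is reducible the Baker function can have poles along whole lines $z=\mathrm{const}$ in
$\C^2$. The potential does not see these poles, and they need not share its periods.

\begin{thm}\label{thm:example}
There is a lattice $\Lambda$ and spectral data $(X,\rho,P,\caL,\fq)$, with $X$ a connected nodal curve
and $n=1$, for which
\begin{enumerate}
\item[(a)] $U_W\neq0$ and $\tilde f$ extend real analytically to $\C$, and $\tilde f$ has no zeroes,
\item[(b)] $U_W$ and $f:\C\to\HP^1$ are $\Lambda$-periodic,
\item[(c)] $\ell$, and hence $\ell^\fq$, is not $\Lambda$-periodic.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: four Lam\'e functions.} Let $\Lambda_0$ be the hexagonal lattice, with Weierstrass
function $\wp_0$ satisfying $(\wp_0')^2=4\wp_0^3+c^2$. Let $e_0,e_1$ be two of the roots of
$4t^3+c^2$. The meromorphic functions
\[
y_k=(\wp_0-e_k)^{1/2}=z^{-1}-\tfrac12e_kz+\cdots,\qquad
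y_\pm=\big(-\tfrac12(\wp_0'\pm c)\big)^{1/3}=z^{-1}+O(z^2)
\]
have simple poles without constant term at the points of $\Lambda_0$, and no other poles. The
multipliers of $y_0,y_1$ are distinct characters of order two. Those of $y_\pm$ are
$\varepsilon^{\pm1}$, where $\varepsilon$ has order three. A direct calculation gives
$y_+y_-'-y_+'y_-=c$.

Let $\Lambda_1$ be the period lattice of $y_1$, and $\Lambda$ that of $y_0/y_1$. They are different
sublattices of index two in $\Lambda_0$. Fix $\omega\in\Lambda\setminus\Lambda_1$. Let $\sigma,\wp$ be
the Weierstrass functions of $\Lambda_1$, and put $\vartheta=(\wp-\wp(\omega))^{1/2}$. This is odd
about $0$ and about $\omega$, and on $\Lambda_1$ it has the same multiplier as $y_0$. For
$k\in\{0,1,+,-\}$ the only poles of $y_k/\vartheta$ are double poles without residue at
$\omega+\Lambda_1$. So $\eta_k=\vartheta\int y_k/\vartheta$ has at most simple poles at $\Lambda_1$ and
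no others, and
\begin{equation}\label{eq:eta}
(\partial-\vartheta'/\vartheta)\eta_k=y_k.
\end{equation}
For $k\neq0$ the integrand has non-trivial multiplier on $\Lambda_1$. We choose the constant of
integration so that $\eta_k$ has the same multiplier on $\Lambda_1$ as $y_k$. For $k=0$ the integrand is
$a\wp(z-\omega)+b$ with $a\neq0$, and we take
$\eta_0=\vartheta\cdot(bz-a\sigma'(z-\omega)/\sigma(z-\omega))$.

\emph{Step 2: a smooth curve.} For $Q=(\alpha,\kappa)\in\C^2$ let
$\theta_Q(z)=\sigma(z+\alpha)e^{\kappa z}$. Identifying points which give proportional functions, we
obtain an algebraic surface $G$, a bundle of affine lines over $\C/\Lambda_1$. The multiplier of
$\theta_Q/\sigma$ identifies $G$ analytically with $\Hom(\Lambda_1,\C^\times)$. The functions
$\sigma\vartheta$, $\sigma\eta_1$, $\sigma\eta_\pm$ are multiples of $\theta_Q$ at four distinct points
$Q_0,Q_1,Q_\pm$. The function $\sigma\eta_0$ is a derivative of $\theta_Q$ at $Q_0$, in a direction
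transverse to the fibre.

Consider the polynomials $p$ of degree at most $N$ for which the linear form
$\theta\mapsto(p(\partial)\theta)(0)$ kills these five functions. They define a linear system of curves
\[
F(\alpha,\kappa)=(p(\partial)\theta_Q)(0)=p(\kappa+\partial_\alpha)\sigma(\alpha)=0
\]
on $G$. By comparing multipliers, the span of the five functions contains no other $\theta_Q$, and it
contains none of the $\partial_\kappa\theta_{Q_k}=z\theta_{Q_k}$. The base loci are algebraic and
decrease with $N$. So for large $N$ the base locus consists of the four points, and the general member is
smooth at them. By Bertini's theorem we can choose $p$ monic of degree $N$ so that the curve is smooth.

This curve has degree $N$ over $\C/\Lambda_1$. Its fibre over $\alpha=0$ has degree $N-1$, and there is
one unbounded branch, on which $\alpha\sim-N/\kappa$. Adding a point $P$, with $\zeta=\kappa$, gives a
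compact Riemann surface $Y$. It is connected, since $G$ contains no compact curve. The differential
$\sigma(\alpha)d\alpha/F_\kappa$ has $N-1$ finite zeroes and a zero of order $N-1$ at $P$, so $Y$ has genus
$N$. For generic $z_0$ the function
\[
\psi_0(z,Q)=\frac{\sigma(z_0)\theta_Q(z)}{\sigma(z)\theta_Q(z_0)}
\]
has $N$ poles on $Y$, independent of $z$, and is asymptotic to $e^{(z-z_0)\zeta}$ at $P$. So it is the
scalar Baker function of a line bundle $\caL_0$ of degree $N$. The Baker function $\psi_Y$ of
$\caL_1=\caL_0(P-Q_0)$ is $\zeta^{-1}(\partial-\vartheta'/\vartheta)\psi_0$. By \eqref{eq:eta}, in suitable
trivialisations of the four fibres of $\caL_1$,
\[
\psi_Y(z,Q_k)=y_k(z),\qquad k\in\{0,1,+,-\}.
\]
At $Q_0$ this value is a derivative along $Y$, and $Y$ is tangent there to the direction which gives
$\sigma\eta_0$.

\emph{Step 3: glueing.} Let $X$ be the union of $Y$ and its conjugate $\bar Y$, with $Q_\pm\in Y$ identified
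with $Q_\mp\in\bar Y$. It has arithmetic genus $2N+1$, and the exchange $\rho$ of the two components has no
fixed points. A pair of sections $h_1,h_2$ of $\caL_1(P)$ represents a section $h=h_1+jh_2$ over
$Y\sqcup\bar Y$. The left $\H$-linear condition
\[
h(Q_+)+h(Q_-)j=0
\]
identifies the fibres at the two nodes. It defines a line bundle $\caL$ of degree $2N+2$ on $X$ with a
quaternionic structure. Put $y=y_++y_-j$. For generic $z$ the only combinations of $\psi_Y$ and $\dx\psi_Y$
which satisfy the condition are the left multiples of $(\dx-y_xy^{-1})\psi_Y$. So, after a translation of
$z$, the non-speciality condition holds, and
\[
\psi_W=(\dx-y_xy^{-1})\psi_Y\,\zeta^{-1}.
\]
With $\fq=Q_0+Q_1+\rho Q_0+\rho Q_1$ we find
\[
U_W=\frac{cj}{|y_+|^2+|y_-|^2},\qquad
\tilde f=\big(y_0'-y_xy^{-1}y_0,\ y_1'-y_xy^{-1}y_1\big).
\]

\emph{Step 4: verification.} For $\lambda\in\Lambda_0$ we have $y(z+\lambda)=y(z)\varepsilon(\lambda)$. So $U_W$
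and $y_xy^{-1}$ are $\Lambda_0$-periodic. On $\Lambda$ the functions $y_0$ and $y_1$ have the same real
multiplier. This proves (b).

Clearly $U_W$ is real analytic everywhere, and $\tilde f$ is real analytic off $\Lambda_0$. At a zero of the
first component of $\tilde f$ off $\Lambda_0$ we would have $y_0\neq0$, since its zeroes are simple. Then
$y_xy^{-1}$ would be complex, contradicting $y_+y_-'-y_+'y_-\neq0$. Near $z=0$ the components of $\tilde f$
are
\[
z^{-1}(zy_k)'-z^{-1}(zy)_x(zy)^{-1}zy_k,\qquad k=0,1.
\]
These are real analytic, with values $-e_k\neq0$ at the origin. This proves (a).

Finally, suppose $\ell(\omega)$ were trivial. Then so is its restriction to $Y$, and uniqueness of the Baker
function gives $\psi_0(z+\omega,Q)=\psi_0(z,Q)h(Q)$ for some function $h$. But for generic $Q$ the poles of
$\psi_0(\cdot,Q)$ are exactly the points of $\Lambda_1$, and $\omega\notin\Lambda_1$. This proves (c).
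\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:main} shows that \eqref{eq:floquet} fails in this example for
$\lambda=\omega$. So admissibility cannot be omitted from Theorems \ref{thm:rigid} and
\ref{thm:floquet}. We have not classified the non-admissible points with periodic potential.
\end{rem}

\end{document}
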